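\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Essential normality of principal submodules]{Boundary regularity of the generator and essential normality of principal submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas and Wang proved that a polynomial generates a submodule of the Bergman space $L^2_a(\B_n)$ which is $p$-essentially normal for $p>n$. We treat generators that need not continue analytically across the sphere. For $n=2$ the conclusion holds for every H\"older continuous generator, and in the Hardy space for every generator. For any $n$ it holds for $C^l$ generators whose $l$-jet vanishes nowhere on the sphere. For $n\ge3$ it holds throughout the Gevrey class of order $s$ if and only if $s\le2$, and no finite order of smoothness alone implies even essential normality.
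\end{abstract}
\maketitle

\section{Introduction}

Arveson \cite{Ar} asked whether submodules generated by polynomials inherit the essential normality of the standard Hilbert modules over the unit ball $\B_n$. A submodule is \emph{essentially normal} if the restrictions $S_j$ of the coordinate multipliers have compact commutators $[S_i^*,S_j]$. It is \emph{$p$-essentially normal} if these lie in the Schatten class $\cL^p$.

Guo and K.~Wang \cite{GW} settled the case of one homogeneous generator. Douglas and K.~Wang \cite{DW} proved that the submodule $[h]$ of $L^2_a(\B_n)$ generated by any polynomial $h$ is $p$-essentially normal for $p>n$, and Fang and Xia \cite{FX2} carried this to the Hardy space. Douglas, Guo and Y.~Wang \cite{DGW} allowed $h$ to be any function analytic on a neighborhood of $\overline{\B_n}$. Recently Bruce and Dor-On \cite{BD} and Ding, Fang and Tang \cite{DFT1,DFT2} proved the Arveson--Douglas conjecture, and \cite{DFT2} covers all polynomial submodules.

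In all these results the generators are analytic across the sphere. In one variable this is unnecessary, since the Berger--Shaw theorem \cite{BS} applies to every principal submodule. Douglas and Wang asked in \cite[Section 4]{DW} whether their theorem extends to ideals of the ball algebra. We study how much boundary regularity it needs.

Write $X\in\cL^{n,\infty}$ if the singular values of $X$ are $O(k^{-1/n})$. This implies $X\in\cL^p$ for $p>n$. The Gevrey class $G^s$, $s\ge1$, consists of the analytic functions on $\B_n$ with $\|\partial^\alpha h\|_\infty\le A^{|\alpha|+1}(|\alpha|!)^s$ for some $A$ and all $\alpha$.

\begin{thm*}
Let $n\ge2$, and let $h$ denote a nonzero analytic function on $\B_n$.
\begin{enumerate}
\item Let $n=2$. Suppose that $h$ is H\"older continuous of some positive order, or only that its homogeneous expansion $h=\sum h_j$ satisfies
\begin{equation}\label{sob}
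\sum_j(1+j)^\varepsilon\|h_j\|_{H^2}^2<\infty\quad\text{for some }\varepsilon>0.
\end{equation}
Then the commutators on $[h]\subset L^2_a(\B_2)$ lie in $\cL^{2,\infty}$. In the Hardy module $H^2(\B_2)$ this holds for every principal submodule.
\item Suppose that $h\in C^l(\overline{\B_n})$ and that $\sum_{|\alpha|\le l}|\partial^\alpha h|$ has no zero on $\partial\B_n$. Then the commutators on $[h]\subset L^2_a(\B_n)$ lie in $\cL^{n,\infty}$.
\item Let $n\ge3$. The submodules $[h]\subset L^2_a(\B_n)$ are $p$-essentially normal for all $p>n$ and all $h\in G^s$ if and only if $s\le2$.
\item Let $n\ge3$. For every finite $l$ there is an $h\in C^l(\overline{\B_n})$ such that $[h]\subset L^2_a(\B_n)$ is not essentially normal.
\end{enumerate}
\end{thm*}

Part (2) contains the theorem of \cite{DW} and the ball case of \cite{DGW}. Part (1) makes no assumption on how $h$ vanishes. By (1) and (3), we know in each dimension exactly which Gevrey classes are admissible. Part (4) answers the question about the ball algebra negatively for $n\ge3$. The case $h=1$ shows that the exponent $n$ cannot be lowered.

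The proof of (1) does not use the division estimates of the earlier papers. In two variables the Koszul complex has three terms, and its determinant gives a sum rule for the eigenvalues of the defect operator. This is in the spirit of the sum rules of Killip and Simon \cite{KS} for Jacobi matrices. We combine it with a lower bound for partial sums of the eigenvalues; lower bounds of this kind for Hardy submodules are due to Fang and Xia \cite{FX1}. For (2) we prove the main inequality of \cite{DGW} without analytic continuation, and then use it as they do. The example in (3) rests on a randomized Riesz product, in the tradition of the constructions of inner functions by Aleksandrov \cite{Al} and L\o w \cite{Lo}.

Section 2 proves the positive results, assuming two function-theoretic estimates which are established in Section 3. Section 4 contains the examples and the questions that remain open.

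\section{Main Result}

Let $dv$ and $d\sigma$ be the normalized measures on $\B_n$ and $\partial\B_n$. Put $\rho(z)=1-|z|^2$, and let $N$ be the number operator, $Nz^\alpha=|\alpha|z^\alpha$. The letters $c,C$ denote positive constants that may change. Standard facts about the ball are taken from \cite{Ru}.

Let $P$ be the projection of the ambient $L^2$ space onto $[h]$, and put $H_j=(1-P)\bar z_j|_{[h]}$. Then $[S_i^*,S_j]=H_j^*H_i$. So all the commutators are compact, in $\cL^p$, or in $\cL^{n,\infty}$, exactly when this is true of
\[
C_h=\sum_j[S_j^*,S_j]=\sum_jH_j^*H_j .
\]

We begin with $n=2$ and treat both modules together. Put $\theta=1$, $d\mu=dv$ for the Bergman module, and $\theta=0$, $d\mu=d\sigma$ for the Hardy module. The coordinate multipliers $M_1,M_2$ satisfy
\[
T:=1-\sum M_j^*M_j=\frac{\theta}{N+2+\theta},\qquad 1-\sum M_jM_j^*=\frac{1+\theta}{N+1+\theta}.
\]
Let $\mathfrak m=(z_1,z_2)$, and let $\cP_k$ be the space of polynomials of degree less than $k$, of dimension $D_k=k(k+1)/2$. For $h\ne0$ in the module, let $P_k$ be the projection onto $V_k=h\cP_k$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues on $V_{k+1}$ of the positive operator
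\[
R_k=P_{k+1}-M_1P_kM_1^*-M_2P_kM_2^*.
\]
A superscript $0$ denotes the value of a quantity for $h=1$. Thus the $\lambda_i^0$ are the numbers $(1+\theta)/(j+1+\theta)$, $0\le j\le k$, with multiplicities $j+1$. Put $\Psi(x)=-\log(1-x)-x$.

\begin{prop}\label{sumrule}
We have $\lambda_1=1>\lambda_2$, and for infinitely many $k$
\[
\sum_{i\ge2}\big(\Psi(\lambda_i)-\Psi(\lambda_i^0)\big)\le2+\log\|h\|^2-\int\log|h|^2\,d\mu<\infty .
\]
\end{prop}

\begin{proof}
Put $V'_{k+1}=h(\cP_{k+1}\cap\mathfrak m)$. The maps $d_0F=(z_2F,-z_1F)$ and $d_1(F_1,F_2)=z_1F_1+z_2F_2$ form an exact sequence
\[
0\longrightarrow V_{k-1}\xrightarrow{\ d_0\ }V_k\oplus V_k\xrightarrow{\ d_1\ }V'_{k+1}\longrightarrow0 .
\]
On $V'_{k+1}$ we have $R_k=1-d_1d_1^*$, and on the line $V_{k+1}\ominus V'_{k+1}$ we have $R_k=1$. This gives the first assertion. Let $T_k$ be the compression of $T$ to $V_k$, and $t_k=\tr T_k$. Then $d_0^*d_0=1-T_{k-1}$ and $\tr d_1d_1^*=D_k-t_k$, so $\sum_{i\ge2}\lambda_i=k+t_k$.

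Give $V_k$ and $V_k'$ the bases $hz^\alpha/\|z^\alpha\|$, with Gram determinants $e^{\gamma_k}$ and $e^{\gamma_k'}$. Take the images under $d_0$ of the basis of $V_{k-1}$, together with the preimages of least norm under $d_1$ of the basis of $V'_{k+1}$. These vectors form a basis of $V_k\oplus V_k$ with Gram determinant
\[
e^{\gamma_{k-1}}\det(d_0^*d_0)\cdot e^{\gamma'_{k+1}}/\det(d_1d_1^*).
\]
Its determinant relative to the given basis of $V_k\oplus V_k$ is unchanged if other preimages are used, so it does not depend on $h$. Hence, with $c_k$ independent of $h$,
\[
\log\det(d_1d_1^*)-\log\det(d_0^*d_0)=c_k+\gamma_{k-1}-2\gamma_k+\gamma'_{k+1}.
\]
Equivalently,
\begin{equation}\label{identity}
\sum_{i\ge2}\Psi(\lambda_i)=\tr\Psi(T_{k-1})-(t_k-t_{k-1})-k-c_k-(\gamma_{k-1}-2\gamma_k+\gamma'_{k+1}).
\end{equation}

We compare this with the case $h=1$, in which all the $\gamma$'s vanish. The space $\cP_{k-1}$ carries the $D_{k-1}$ largest eigenvalues of $T$, so $\tr\Psi(T_{k-1})\le\tr\Psi(T^0_{k-1})$ by the min-max principle. Also $t_k\ge t_{k-1}$, $t_k^0-t_{k-1}^0\le1$, and $\gamma_{k+1}\le\gamma'_{k+1}+\log\|h\|^2$. Therefore
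\begin{equation}\label{upper}
\sum_{i\ge2}\big(\Psi(\lambda_i)-\Psi(\lambda_i^0)\big)\le1+\log\|h\|^2-(\gamma_{k-1}-2\gamma_k+\gamma_{k+1}).
\end{equation}

Put $\ell=\int\log|h|^2d\mu$, which is finite since $h\ne0$. Choose an orthonormal basis $(p_i)$ of $\cP_k$ such that the $hp_i$ are orthogonal. Jensen's inequality gives
\[
\gamma_k=\sum_i\log\|hp_i\|^2\ge\int\log|h|^2\sum_i|p_i|^2\,d\mu\ge D_k\ell .
\]
The last step is Chebyshev's integral inequality: the radial function $\sum|p_i|^2$ and the spherical means of $\log|h|^2$ both increase with the radius. The second difference of $D_k$ is $1$. So the second difference of $\gamma_k$ exceeds $\ell-1$ infinitely often, and \eqref{upper} finishes the proof.
\end{proof}

Both sums in Proposition \ref{sumrule} grow with $k$. The next lemma shows that their difference still controls the eigenvalues. Let $E_i$ be the projection onto the homogeneous polynomials of degree $i$, and put
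\[
q_i=\tr E_i(1-P_k),\qquad Q_k=\sum_{0\le i<k}\frac{q_i}{(i+1)^2}.
\]

\begin{lem}\label{lower}
$\displaystyle\frac12\sum_i(\lambda_i-\lambda_i^0)^2\le\sum_{i\ge2}\big(\Psi(\lambda_i)-\Psi(\lambda_i^0)\big)+2\theta Q_k$.
\end{lem}

\begin{proof}
For $j\le k$ let $P_{k,j}$ be the projection onto $V_k\ominus h(\cP_k\cap\mathfrak m^j)$. Its rank is $D_j$. Since $z_r\mathfrak m^j\subset\mathfrak m^{j+1}$, we have $P_{k+1,j+1}M_rP_k=P_{k+1,j+1}M_rP_{k,j}$. By Ky Fan's inequality,
\[
\sum_{i\le D_{j+1}}\lambda_i\ge\tr(P_{k+1,j+1}R_k)\ge D_{j+1}-\sum_r\|M_rP_{k,j}\|_{\cL^2}^2=j+1+\tr(P_{k,j}T).
\]
For $i<j$ the range of $E_i$ is orthogonal to $h\mathfrak m^j$, so $P_{k,j}E_i=P_kE_i$. Thus
\[
\tr(P_{k,j}T)\ge\sum_{i<j}\frac{\theta(i+1-q_i)}{i+2+\theta}.
\]
For $h=1$ all these inequalities are equalities and $q_i=0$. Hence
\[
s_j:=\sum_{i\le D_{j+1}}(\lambda_i-\lambda_i^0)\ge-\theta\sum_{i<j}\frac{q_i}{i+1},\qquad s_0=0 .
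\]
For $D_j<i\le D_{j+1}$ and $j\ge1$ we have $\Psi'(\lambda_i^0)=(1+\theta)/j$. Summation by parts gives
\[
\sum_{i\ge2}\Psi'(\lambda_i^0)(\lambda_i-\lambda_i^0)=(1+\theta)\Big(\frac{s_k}k+\sum_{j=1}^{k-1}\frac{s_j}{j(j+1)}\Big)\ge-2\theta Q_k .
\]
Since $\Psi''\ge1$ on $[0,1)$, the lemma follows from Taylor's formula.
\end{proof}

We now state the two estimates in which the regularity of $h$ is used. For $w\in\overline{\B_n}$ let $\pi_w$ be the projection onto $\C w$. For $0<t\le1$ put
\[
A_{w,t}(x)=w+t\,\pi_wx+\sqrt t\,(1-\pi_w)x .
\]
For $z,w\in\B_n$ put $A_w=A_{w,\rho(w)}$, $D(w)=A_w(\frac14\B_n)$ and $\Lambda(z,w)=|1-\ip zw|/\rho(w)$. Direct computation shows that
\begin{equation}\label{geom}
\Lambda\ge\tfrac12,\qquad|A_w^{-1}z|\le C\Lambda,
\end{equation}
and that $\Lambda\le2$ and $\frac13\le\rho(z)/\rho(w)\le2$ when $z\in D(w)$.

\begin{prop}\label{estimates}
\textup{(1)} If $n=2$ and $h\ne0$ satisfies \eqref{sob}, then $\sup_kQ_k<\infty$ in the Bergman module.

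\textup{(2)} If $h$ is as in part \textup{(2)} of the Theorem, then for all analytic $f$ and all $z,w\in\B_n$,
\[
|h(z)f(w)|\le C\Lambda(z,w)^{2l+1}\Phi(w),\qquad\text{where }\ \Phi(w)^2=\frac1{\rho(w)^{n+1}}\int_{D(w)}|hf|^2dv .
\]
\end{prop}

The proof is given in Section 3. Granting it, we obtain parts (1) and (2).

\begin{thm}\label{two}
Let $n=2$. Then $C_h\in\cL^{2,\infty}$ for every nonzero $h$ in the Hardy module, and for every nonzero $h$ satisfying \eqref{sob} in the Bergman module.
\end{thm}

\begin{proof}
In both cases $\theta Q_k$ is bounded. By Proposition \ref{sumrule} and Lemma \ref{lower}, there is a $C$ such that $\sum_i(\lambda_i-\lambda_i^0)^2\le C$ for infinitely many $k$. We have $\lambda_i^0\le Ci^{-1/2}$. Averaging the inequality $\lambda_i\le\lambda_j^0+|\lambda_j-\lambda_j^0|$ over $i/2\le j\le i$ gives $\lambda_i\le Ci^{-1/2}$, uniformly in these $k$.

The operators $R_k$ converge strongly to $R=P-\sum M_jPM_j^*$. By the min-max principle the singular values of $R$ obey the same bound. Finally, $0\le C_h\le R$ on $[h]$.
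\end{proof}

\begin{thm}\label{jet}
If $h$ is as in part \textup{(2)} of the Theorem, then $C_h\in\cL^{n,\infty}$.
\end{thm}

\begin{proof}
For a polynomial $f$, let $g$ be the Bergman projection of $\bar z_jf$ for the weight $\rho^{2l+2}$. Then $g$ is a polynomial, and
\[
\bar z_jf(z)-g(z)=c\int_{\B_n}\frac{(\bar z_j-\bar w_j)f(w)\rho(w)^{2l+2}}{(1-\ip zw)^{n+2l+3}}\,dv(w).
\]
Since $|z-w|^2\le2\Lambda\rho(w)$, Proposition \ref{estimates}(2) gives
\[
|h(z)|\,|\bar z_jf(z)-g(z)|\le C\int_{\B_n}\frac{\rho(w)^{1/2}\Phi(w)}{|1-\ip zw|^{n+1}}\,dv(w).
\]
The kernel $|1-\ip zw|^{-n-1}$ defines a bounded operator on $L^2(dv)$ \cite[Section 7.1]{Ru}. The set of $w$ with $z\in D(w)$ has volume $O(\rho(z)^{n+1})$. By Fubini's theorem,
\[
\|H_j(hf)\|^2\le C\int\rho\,\Phi^2dv\le C\int\rho\,|hf|^2dv=C\ip{(N+n+1)^{-1}hf}{hf}.
\]
The result follows because $(N+n+1)^{-1}\in\cL^{n,\infty}$.
\end{proof}

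\begin{cor}\label{gevrey}
If $0\ne h\in G^2$, then $C_h\in\cL^{n,\infty}$.
\end{cor}

\begin{proof}
Suppose that $h$ and all its derivatives vanish at some $\zeta\in\partial\B_n$. Taylor's formula gives $|h(z)|\le C\inf_jj!\,(C|z-\zeta|)^j\le Ce^{-c/|z-\zeta|}$. A complex line through $\zeta$ and a point of $\B_n$ cuts the ball in a disc, and $\log|h|$ is not integrable on the boundary of this disc. Hence $h$ vanishes on every such disc, a contradiction. By compactness of the sphere, Theorem \ref{jet} applies for some $l$.
\end{proof}

\section{Proof of Proposition \ref{estimates}}

\begin{proof}[Proof of \textup{(1)}]
We may assume $\varepsilon\le1$. For $L=1,2,4,\dots$ and $\zeta\in\partial\B_2$ consider the unit vector
\[
e_\zeta=L^{-1/2}\sum_{L\le i<2L}\frac{\ip z\zeta^i}{\|z_1^i\|},
\qquad\text{and put}\qquad \Xi_L(\zeta)=\|(h-h(\zeta))e_\zeta\|^2 .
\]
Here $h(\zeta)$ is the boundary value of $h\in H^2$. Rotating $\zeta$ to $(1,0)$, we find $\ip{h_je_\zeta}{e_\zeta}=\beta_jh_j(\zeta)$, where
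\[
1\ge\beta_j=\frac1L\sum_{L\le i<2L-j}\frac{\|z_1^{i+j}\|}{\|z_1^i\|}\ge\Big(1-\frac jL\Big)_+^2 .
\]
The average over $\zeta$ of $|e_\zeta|^2dv$ is a radial probability measure, so $\int\|he_\zeta\|^2d\sigma\le\|h\|^2_{H^2}$. Expanding the square in $\Xi_L$, we obtain
\begin{equation}\label{variance}
\int\Xi_L\,d\sigma\le2\sum_j(1-\beta_j)\|h_j\|_{H^2}^2\le CL^{-\varepsilon}.
\end{equation}

By unitary invariance, the average over $\zeta$ of the projection onto $\C e_\zeta$ is $L^{-1}\sum_{L\le i<2L}E_i/(i+1)$. If $2L\le k$, then $he_\zeta\in V_k$, so $\|(1-P_k)e_\zeta\|^2\le\min(1,\Xi_L(\zeta)/|h(\zeta)|^2)$. With \eqref{variance} this gives
\[
\sum_{L\le i<2L}\frac{q_i}{(i+1)^2}\le\int\|(1-P_k)e_\zeta\|^2d\sigma\le\sigma\{|h|^2<L^{-\varepsilon/2}\}+CL^{-\varepsilon/2}.
\]
The right side is summable over dyadic $L$, because $\log|h|\in L^1(d\sigma)$. The remaining terms of $Q_k$ have $i=0$ or $i>k/2$. Their sum is bounded, since $q_i\le i+1$.
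\end{proof}

For (2), and again in Section 4, we need a familiar fact.

\begin{lem}\label{division}
Let $f_\nu,g_\nu$ be analytic on a ball, and let $g_\nu\to g\not\equiv0$ locally uniformly. If $(g_\nu f_\nu)$ is bounded in $L^2$, then $(f_\nu)$ is locally bounded.
\end{lem}

\begin{proof}
Each point is the center of a small complex disc on whose boundary $g$ has no zero. On the boundaries of all small translates of this disc, $|g_\nu|\ge c$ for large $\nu$, and $|g_\nu f_\nu|\le C$. Apply the maximum principle.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $M(w)$ be the supremum of $|h|$ on $A_w(\frac18\B_n)$. This set contains the Euclidean ball of radius $\rho(w)/8$ about $w$. The hypothesis and Cauchy's estimates therefore give
\begin{equation}\label{M}
M(w)\ge c\rho(w)^l
\end{equation}
near the sphere, and hence everywhere.

Apply de la Vall\'ee Poussin means to $\phi\mapsto h(e^{i\phi}z)$. By Jackson's theorem we obtain polynomials $g_k$ of degree at most $2^k$ with $\|g_k\|_\infty\le C2^{-kl}$ and $\|h-g_0-\dots-g_k\|_\infty\le C2^{-kl}$.

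Fix $w$, and let $t=2^{-k}\ge\rho(w)$. On $A_{w,t}(\B_n)$ we have $|z|^2\le1+3t$, so $|g_k|\le Ct^l$ there by the Bernstein--Walsh inequality. Let $p_k$ be the Taylor polynomial of $g_k$ of degree $2l$ at $w$. For $z\in\B_n$ and $x=A_{w,t}^{-1}z$,
\[
|g_k(z)-p_k(z)|\le Ct^l|x|^{2l+1}\le Ct^l\big(\rho(w)/t\big)^{l+1/2}\Lambda^{2l+1}.
\]
The first inequality is Cauchy's estimate if $|x|\le\frac12$. Otherwise it follows by bounding the two terms separately. The second inequality uses \eqref{geom}.

Sum over these $k$ and put $p=\sum p_k$. By \eqref{M},
\[
|h(z)-p(z)|\le C\rho(w)^l\Lambda^{2l+1}\le CM(w)\Lambda^{2l+1}.
\]
In particular $|p|\le CM(w)$ on $A_w(\frac18\B_n)$. Since $\deg p\le2l$, it follows from \eqref{geom} that $|p(z)|\le CM(w)\Lambda^{2l}$. Hence
\begin{equation}\label{growth}
|h(z)|\le C\Lambda(z,w)^{2l+1}M(w).
\end{equation}

The functions $h\circ A_w/M(w)$ are thus uniformly bounded on $\frac14\B_n$, and each has supremum $1$ on $\frac18\B_n$. They form a normal family, none of whose limits is zero. Lemma \ref{division} then shows, by contradiction, that $M(w)|f(w)|\le C\Phi(w)$ with $C$ independent of $w$ and $f$. Combine this with \eqref{growth}.
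\end{proof}

\section{Further discussion}

From now on $n\ge3$, and we work in the Bergman module.

\subsection{Stable lower bounds}
For $h,f\in H^\infty(\B_n)$ put
\[
\Delta(h,f)^2=\sum_j\inf_g\|h(\bar z_jf-g)\|^2,
\]
where $g$ runs over all analytic functions on $\B_n$. Then $\Delta(h,\cdot)$ is a seminorm, and $\Delta(h,f)^2\le\ip{C_hhf}{hf}\le\|hf\|^2$. We say that $h$ has \emph{property $(J,\lambda)$} if there is a space $E\subset H^\infty$ of finite dimension at least $J$ such that
\begin{equation}\label{prop}
\Delta(h,f)^2>\lambda\|hf\|^2\qquad(0\ne f\in E).
\end{equation}
By the min-max principle, $\tr C_h^p\ge J\lambda^p$ in this case. Put $u(z)=z_1^2+\dots+z_n^2$.

\begin{lem}\label{stable}
\textup{(1)} For fixed $E$ and $\lambda$, the set of $h$ satisfying \eqref{prop} is open in $H^\infty$.

\textup{(2)} If $h$ has property $(J,\lambda)$ and $\psi$ is a bounded outer function on the disc, then $(\psi\circ u)h$ has property $(J,\lambda)$.
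\end{lem}

\begin{proof}
(1) Let $h_\nu\to h\ne0$ uniformly and $f_\nu\to f$ in $E$. By Lemma \ref{division}, nearly minimizing functions $g$ for $\Delta(h_\nu,f_\nu)$ form a normal family. Fatou's lemma gives $\Delta(h,f)\le\liminf\Delta(h_\nu,f_\nu)$. Now use the compactness of the unit sphere of $E$.

(2) There are bounded analytic $\psi_\nu$ with $\psi\psi_\nu\to1$ boundedly and pointwise. Since $\psi$ has no zeros,
\[
\Delta\big((\psi\circ u)h,(\psi_\nu\circ u)f\big)=\Delta\big(h,((\psi\psi_\nu)\circ u)f\big)\longrightarrow\Delta(h,f),
\]
uniformly on the unit sphere of $E$. The norms converge likewise. Use $(\psi_\nu\circ u)E$ with $\nu$ large.
\end{proof}

\subsection{The Gevrey classes}
Put $d(z,\zeta)=|1-\ip z\zeta|$. Recall that $\sqrt d$ satisfies the triangle inequality on $\overline{\B_n}$, and that a $d$-ball of radius $\delta$ in the sphere has measure comparable to $\delta^n$.

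The first lemma says that where a generator is very small, a very small perturbation creates many eigenvalues.

\begin{lem}\label{block}
Let $R=10^5$, let $\delta$ be sufficiently small, and let $m\ge\delta^{-1/4}$ be an integer. Let $\zeta_1,\dots,\zeta_I\in\partial\B_n$ be $4R\delta$-separated for $d$, and put $\Omega_i=\{z\in\B_n:d(z,\zeta_i)<R\delta\}$. Suppose that $g$ is analytic, $|g|\le e^m$ on $\B_n$, and $|g|\le e^{-Rm}$ on each $\Omega_i$. Then there is a function $b$, analytic and bounded by $e^{-m}$ on $\{|z|<1+\delta/2\}$, such that $g+b$ has property $(cIm^{n-1},c\delta)$, where $c=c(n)$.
\end{lem}

\begin{proof}
Note that $I$ and all fixed powers of $1/\delta$ are $e^{o(m)}$. Fix $i$ and rotate $\zeta_i$ to $(0,\dots,0,1)$. With $a=1-\delta$, consider the automorphism $z\mapsto x$ of the ball and the function $\kappa$ given by
\[
x_j=-\frac{\sqrt{1-a^2}\,z_j}{1-az_n}\ \ (j<n),\qquad x_n=\frac{a-z_n}{1-az_n},\qquad\kappa=1-ax_n=\frac{1-a^2}{1-az_n}.
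\]
On $\B_n$ we have $|x_1|^2\le1-|x_n|^2\le2|\kappa|\le4$. Off $\Omega_i$ we have $|\kappa|\le4/R$. For $|z|<1+\delta/2$ we have $|1-az_n|\ge\max(\delta/2,|z_1|^2/4)$, so $|x_1|\le4$.

Put $b_i=50^{-m}x_1^{2m}$, $b=\sum b_i$ and $h=g+b$. Then $b$ has the required bound. Let $E$ consist of the functions
\[
f=\sum f_i,\qquad f_i=\kappa^mp_i(x_2,\dots,x_n),\qquad\deg p_i\le m .
\]
Let $\|p_i\|_*$ be the maximum of $|p_i|$ on the closed ball of radius $\frac12$, and normalize so that $\max_i\|p_i\|_*=1$. Then $|f_i|\le4^m\|p_i\|_*$ on $\B_n$, while $|f_i|,|b_i|\le(8/R)^m$ off $\Omega_i$. Consequently
\begin{equation}\label{errors}
|h-b_i|,\ |f-f_i|\le(9/R)^m\ \text{ on }\Omega_i,\qquad\Big|hf-\sum_i1_{\Omega_i}b_if_i\Big|\le(40/R)^m\ \text{ on }\B_n.
\end{equation}
Evaluate $b_if_i$ at a point where $x_1=\frac12$, $|x|^2\le\frac12$ and $|p_i|=\|p_i\|_*$. There $|\kappa|\ge\frac12$ and $\rho(z)\ge\delta/8$. The bound for point evaluations gives
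\begin{equation}\label{mass}
\|b_if_i\|\ge450^{-m}\|p_i\|_* .
\end{equation}

Now slice the ball into discs $\{|z_1|<r\}$ by fixing $z_2,\dots,z_n$. On each slice $f_i$ is constant and $x_1$ is a multiple of $z_1$. Call a slice \emph{good} if $|x_1|$ exceeds $\frac17$ somewhere on it. On the other slices $|b_if_i|\le50^{-m}(4/49)^m\|p_i\|_*$. So by \eqref{mass} the good slices carry at least half of $\|b_if_i\|^2$.

A good slice lies in $\Omega_i$ and has $r\ge\sqrt\delta/14$. On its annulus $r/2<|z_1|<r$ we have $|b_i|\ge9800^{-m}$, so $|h|\ge|b_i|/2$ by \eqref{errors}. On this annulus $\bar z_1$ is orthogonal to all analytic functions for the radial weight $|b_i|^2$. Hence, for every analytic $g_1$,
\[
\int_{\Omega_i}|h(\bar z_1f_i-g_1)|^2dv\ge c\delta\|b_if_i\|^2 .
\]
Each rotated coordinate $z_1$ is a linear combination of the original coordinates with a unit coefficient vector, and the $\Omega_i$ are disjoint. Put $Y^2=\sum\|b_if_i\|^2$, so that $Y\ge450^{-m}$. The Cauchy--Schwarz inequality and \eqref{errors} give
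\[
\Delta(h,f)\ge c\sqrt\delta\,Y-(40/R)^m\ge\tfrac c2\sqrt\delta\,Y,\qquad\|hf\|\le2Y .
\]
This also shows that $(p_i)\mapsto f$ is injective, so $\dim E\ge cIm^{n-1}$.
\end{proof}

Put $y=|1-u|$ on the sphere. If $\xi=\ip\xi\zeta\zeta+w$, then $|w|^2\le2d(\xi,\zeta)$ and $|\sum\zeta_jw_j|^2\le2y(\zeta)|w|^2$. Expanding $u(\xi)$ gives
\begin{equation}\label{lip}
\big|\sqrt{y(\xi)}-\sqrt{y(\zeta)}\big|\le2\sqrt{d(\xi,\zeta)} .
\end{equation}
On the real unit sphere $y=0$ and $d(\xi,\zeta)=|\xi-\zeta|^2/2$. Hence the set $F_t=\{y\le t\}$ has $\sigma(F_t)\ge ct^{(n+1)/2}$.

We shall start from the function $\exp(-(1-u)^{-\beta})$, which is very small on $F_t$. For $n=3$ this is not quite enough, and the next lemma supplies a further power of $t$.

\begin{lem}\label{riesz}
There are $c_0,c_1>0$, depending only on $n$, with the following property. Fix $0<\eta<1$ and $\frac12<\beta<1$. For all small $t$ there are a number $\mu\ge t^{-\beta}$, a set $Z\subset\partial\B_n$ with $\mu^2\sigma(Z)\ge t^{(n+1)/2-2\beta-c_0\eta}$, and a rational function $G$ without poles on $\overline{\B_n}$, such that for $\zeta\in\partial\B_n$:
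\begin{enumerate}
\item[(a)] $\re G(z)\ge\mu/4$ if $\zeta\in Z$, $z\in\B_n$ and $d(z,\zeta)\le t^{1+\eta}/100$;
\item[(b)] $G$ is analytic and $\re G\ge-y(\zeta)^{-\beta}$ on $\{|z-\zeta|<t^{1+\eta}/4\}$;
\item[(c)] $G$ is analytic and $|G|\le Ct^\eta y(\zeta)^{-\beta}$ on $\{|z-\zeta|<c_1y(\zeta)\}$, if $y(\zeta)\ge t^{1-\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta_j=4^{-j}t$, and let $k$ be the largest integer with $\delta_k\ge t^{1+\eta}$. Let $\Gamma_j$ be a maximal $\delta_j$-separated subset of $F_t$. Define on the sphere $\Pi_0=(\sqrt t+\sqrt y)^{-2\beta}$ and $\Pi_{j+1}=\Pi_j+\re G_j$, where
\[
G_j(z)=\epsilon\sum_{a\in\Gamma_j}\omega_a\Pi_j(a)\Big(\frac{\delta_j}{\delta_j+1-\ip za}\Big)^{n+3}.
\]
Here $\epsilon=\epsilon(n)$ is small, and the unimodular numbers $\omega_a$ will be chosen below. We claim that $\Pi_j>0$ and
\begin{equation}\label{temperate}
|\log\Pi_j(\xi)-\log\Pi_j(\zeta)|\le4\log(1+x),\qquad x=\sqrt{d(\xi,\zeta)/\delta_j}.
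\end{equation}

For $j=0$ this follows from \eqref{lip}. Assume it for $j$. On $A_{\zeta,\delta_j}(\frac14\B_n)$ we have $|\delta_j+1-\ip za|\ge c(\delta_j+d(\zeta,a))$. Hence on this set
\begin{equation}\label{Gj}
|G_j|\le C\epsilon\,\Pi_j(\zeta)\sum_a\big(1+d(\zeta,a)/\delta_j\big)^{-n-1}\le C\epsilon\,\Pi_j(\zeta).
\end{equation}
For small $\epsilon$ this gives $\frac23\le\Pi_{j+1}/\Pi_j\le\frac43$. By \eqref{temperate}, \eqref{Gj} and the Schwarz lemma, the values of $\log(\Pi_{j+1}/\Pi_j)$ at $\xi$ and $\zeta$ differ by at most $C\epsilon\min(1,x)$. For small $\epsilon$ this is at most $4\log(1+2x)-4\log(1+x)$. This proves the claim for $j+1$.

Every point of $F_t$ is within $\delta_j$ of $\Gamma_j$. Averaging over independent phases, we can therefore choose the $\omega_a$ at each step so that
\[
\int_{F_t}\Pi_{j+1}^2d\sigma\ge(1+c\epsilon^2)\int_{F_t}\Pi_j^2d\sigma .
\]
Thus $\int_{F_t}\Pi_k^2d\sigma\ge ct^{-2\beta-2c_0\eta}\sigma(F_t)$ for some $c_0=c_0(n)>0$. The set where $\Pi_k<4t^{-\beta}$ contributes negligibly, and $\Pi_k\le2^kt^{-\beta}$. So for one of $O(\log(1/t))$ dyadic levels $\mu\ge4t^{-\beta}$, the set $Z=\{\Pi_k\ge\mu\}$ has the required measure.

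Put $G=\sum_{j<k}G_j$. For $z\in A_{\zeta,\delta_k}(\frac14\B_n)$, \eqref{Gj} and the Schwarz lemma give
\[
|G(z)-G(\zeta)|\le C\epsilon\sum_{j<k}2^{j-k}\Pi_j(\zeta)\le\tfrac12\Pi_k(\zeta).
\]
Hence $\re G(z)\ge\frac12\Pi_k(\zeta)-\Pi_0(\zeta)$, which implies (a) and (b). In the situation of (c), \eqref{lip} gives $d(\zeta,a)\ge cy(\zeta)$ for all $a\in F_t$. For small $c_1$ we get $|G_j(z)|\le C2^jt^{-\beta}(\delta_j/y(\zeta))^3$, and summing over $j$ proves (c).
\end{proof}

Together with Corollary \ref{gevrey}, the next theorem proves part (3).

\begin{thm}
For $n\ge3$ and $s>2$ there are $h\in G^s$ and $p>n$ with $C_h\notin\cL^p$.
\end{thm}

\begin{proof}
Put $\gamma=1/(s-1)<1$. Choose $\eta$ small, and then $\beta\in(\frac12,1)$ close to $1$, so that
\begin{equation}\label{choice}
(1+\eta)\gamma<(1-\eta)\beta,\qquad2-2\beta<c_0\eta/2 .
\end{equation}
Put $p=n+c_0\eta/8$ and $\|F\|_s=\sup_\alpha\|\partial^\alpha F\|_\infty A^{-|\alpha|}(|\alpha|!)^{-s}$, where $A=A(n,s)$ is large.

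We use the following test for an analytic $F\in C^\infty(\overline{\B_n})$. Suppose that each $\zeta\in\partial\B_n$ with $y(\zeta)>0$ is the center of a Euclidean ball, of some radius $r$, on which $F$ is analytic and $|F|\le\epsilon\exp(-r^{-\gamma})$. Then $\|F\|_s\le\epsilon$. This follows from Cauchy's estimates, the maximum principle, and the inequality $r^{-j}\exp(-r^{-\gamma})\le C^j(j!)^{s-1}$.

For $\tau>0$ let $\omega_\tau=\exp(-\tau(1-u)^{-\beta})$. This is a bounded outer function composed with $u$. Let $\mathcal F$ be the set of finite sums of products of some $\omega_\tau$ with a function analytic near $\overline{\B_n}$. Each $F\in\mathcal F$ is smooth on $\overline{\B_n}$. Since $\beta<1$, there are $c,C>0$ such that $F$ is analytic and
\begin{equation}\label{flat}
|F|\le C\exp(-cy(\zeta)^{-\beta})\quad\text{on }\{|z-\zeta|<cy(\zeta)\}.
\end{equation}
In particular $\|F\|_s<\infty$.

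\emph{Claim.} Every $h\in\mathcal F$ is a limit, in $\|\cdot\|_s$, of functions $h_t\in\mathcal F$ having properties $(J_t,\lambda_t)$ with $J_t\lambda_t^p\to\infty$ as $t\to0$.

Write $h=\omega_\tau F$ with $\tau>0$ and $F\in\mathcal F$. Let $\tau'$ be half the constant $c$ in \eqref{flat} for $F$; we may assume that \eqref{flat} holds for $h$ with the same $c$. Take $G,\mu,Z$ from Lemma \ref{riesz}, and put
\[
g=Fe^{-\tau'G},\qquad\delta=\frac{t^{1+\eta}}{100R},\qquad m=\Big\lfloor\frac{\tau'\mu}{5R}\Big\rfloor .
\]
By (b), $g$ is bounded independently of $t$. A maximal $4R\delta$-separated subset of $Z$ has $I\ge c\delta^{-n}\sigma(Z)$ points. By (a), Lemma \ref{block} applies to this set for small $t$ and gives a function $b$. Put $h_t=\omega_\tau(g+b)$. By Lemma \ref{stable}(2), $h_t$ has property $(J_t,c\delta)$ with
\[
J_t\ge c\delta^{-n}\mu^{n-1}\sigma(Z)\ge c\delta^{-n}t^{2-2\beta-c_0\eta}\ge c\delta^{-n}t^{-c_0\eta/2}.
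\]
Here we used $n\ge3$ and $\mu\ge t^{-1/2}$. Since $\delta\ge t^2$ for small $t$, we have $J_t\delta^p\to\infty$.

It remains to apply the test to the two terms of
\[
h_t-h=h\,(e^{-\tau'G}-1)+\omega_\tau b .
\]
Write $y=y(\zeta)$. For the second term take $r=c\min(y,\delta)$. The term is at most $C\exp(-cy^{-\beta}-m)$, and $m\ge ct^{-\beta}$. For the first term take the same $r$ if $y<t^{1-\eta}$; by (b) the term is at most $C\exp(-\tau'y^{-\beta})$. If $y\ge t^{1-\eta}$ take $r=cy$; by (c) the term is at most $o(1)\exp(-\tau'y^{-\beta})$. By \eqref{choice}, each of these three bounds is $o(1)\exp(-r^{-\gamma})$, uniformly in $\zeta$. This proves the claim.

Start with $\omega_1$ and apply the claim repeatedly. By Lemma \ref{stable}(1), the steps can be made so small that the sequence converges in $\|\cdot\|_s$ and its limit $h$ retains every property acquired along the way. Then $h\in G^s$ and $\tr C_h^p=\infty$.
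\end{proof}

\subsection{Generators of finite smoothness}
Part (4) rests on a construction in two variables.

\begin{lem}\label{fekete}
For large $K$ and $L=K^{10}$ there are homogeneous polynomials $W,b$ on $\C^2$, of degrees $K$ and $L$, with $\|W\|_\infty=1$ and $\|b\|_\infty\le2K^2$, such that in $L^2_a(\B_2)$
\[
\|bW\|\le C/L,\qquad\Delta(b+g,W)\ge c/L\quad\text{whenever }\|g\|_\infty\le1/100 .
\]
The constants are absolute.
\end{lem}

\begin{proof}
Choose Fekete points $\xi_1,\dots,\xi_K\in\partial\B_2$ for the homogeneous polynomials of degree $K-1$, that is, points maximizing the modulus of the interpolation determinant. The Lagrange polynomials are then bounded by $1$. So $\|q\|_\infty\le\sum_{i\ge1}|q(\xi_i)|$ for every homogeneous $q$ of that degree.

Let $W$ vanish at these points, with $\|W\|_\infty=|W(\xi_0)|=1$. Apply Bernstein's inequality to $W$ and to the Lagrange polynomials. It shows that the circles $\{e^{i\phi}\xi_j\}$, $0\le j\le K$, are $c/K$ apart. Put
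\[
b=\sum_{i=0}^Kw_i\ip z{\xi_i}^L,\qquad w_0=1,\quad w_i=K\ \ (i\ge1).
\]
For $i\ge1$, Bernstein's inequality gives $\|\ip z{\xi_i}^LW\|\le CK\|z_1^Lz_2\|\le CKL^{-3/2}$. Since $\|z_1^L\|\le C/L$, we get $\|bW\|\le C/L$.

Let $\Omega_i$ be the set where $1-2/L<|\ip z{\xi_i}|<1-1/L$ and $|(1-\pi_{\xi_i})z|<L^{-1/2}$. It lies in $\B_2$ and has volume comparable to $L^{-2}$. On it the other terms of $b$ are exponentially small, so $|b+g|\ge w_i/100$.

Choose $j$ with $|\xi_{0,j}|\ge\frac12$. For an analytic $g_1$ put $X=L\|(b+g)(\bar z_jW-g_1)\|$, and let $q$ be the part of $g_1$ of degree $K-1$. Since $\Omega_i$ is circular, replacing $g_1$ by $q$ does not increase the norm of $\bar z_jW-g_1$ in $L^2(\Omega_i)$. Taking means over the discs orthogonal to $\xi_i$, we obtain
\[
|\bar\xi_{i,j}W(\xi_i)-q(\xi_i)|\le CX/w_i+CL^{-1/2}\qquad(0\le i\le K).
\]
Hence $\frac12\le CX+CL^{-1/2}+\sum_{i\ge1}|q(\xi_i)|\le C'X+C'KL^{-1/2}$, and so $X\ge c$.
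\end{proof}

\begin{thm}
For $n\ge3$ and every $l$ there is an analytic $h\in C^l(\overline{\B_n})$ such that $C_h$ is not compact.
\end{thm}

\begin{proof}
Write $z=(z',z'')$ with $z'\in\C^2$, and put $m=20(l+n)$. Given a polynomial $q$, put
\[
h_K=z_3^m\big(q(z)+Ab(z')\big),\qquad A=L^{m/2-l-1}.
\]
We have $\|Az_3^mb\|_\infty\le CAK^2L^{-m/2}$. By Bernstein's inequality, $h_K\to z_3^mq$ in $C^l(\overline{\B_n})$.

Put $Y=AL^{-(m+n)/2}=L^{-l-1-n/2}$, and integrate over the slices on which $z''$ is constant. The first estimate of Lemma \ref{fekete} gives $\|Az_3^mbW\|\le CY$. Also
\[
\|z_3^mqW\|\le C\|q\|_\infty K^{-m/2}=C\|q\|_\infty L^{-l-n}=o(Y).
\]
A slice with $|z''|^2\le1/L$ is a ball of radius $r$ with $r^L\ge\frac12$. After rescaling this ball, $h_K$ becomes $z_3^mAr^L(b+g)$, where $\|g\|_\infty\le2\|q\|_\infty/A\to0$. The second estimate of the lemma gives $\Delta(h_K,W)\ge cY$. Thus
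\[
\Delta(h_K,W)^2>\lambda\|h_KW\|^2
\]
for large $K$, where $\lambda>0$ depends only on $n$ and $l$.

Start with $q=1$ and repeat this step with $K_1<K_2<\cdots$ increasing rapidly. We obtain a limit $h$ in $C^l(\overline{\B_n})$. By Lemma \ref{stable}(1) we can arrange that $\ip{C_hhW_\nu}{hW_\nu}\ge\lambda\|hW_\nu\|^2>0$ for all $\nu$. The unit vectors $hW_\nu/\|hW_\nu\|$ vanish to order at least $K_\nu$ at the origin, so they tend weakly to $0$. Hence $C_h$ is not compact.
\end{proof}

\subsection{Remaining questions}
We have not removed hypothesis \eqref{sob} in the Bergman space of $\B_2$. Proposition \ref{sumrule} and Lemma \ref{lower} hold for every generator, and \eqref{sob} serves only to bound $Q_k$. Is every principal submodule of $L^2_a(\B_2)$ $p$-essentially normal for $p>2$?

For $n\ge3$, our $C^\infty$ example violates the range $p>n$, while our examples with noncompact commutators are only shown to be of class $C^l$. We do not know whether a generator in $C^\infty(\overline{\B_n})$ can give noncompact commutators.

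\end{document}
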